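\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\stat}[1]{\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}[1][]{\medskip\noindent{\sc Proof}#1:\ }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\centerline{\Large\bf Short Proofs of Two Bounds for Canonical Varieties}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\S 0. Introduction}

Let $X$ be a complex projective variety with at worst canonical singularities, whose canonical divisor $K_X$ is Cartier and nef. As in \cite{B}, we call $X$ {\it canonical} when $|K_X|$ maps it birationally onto its image. Write $p_g=h^0(K_X)$, $P_2=h^0(2K_X)$ and $q=h^1(\OO_X)$.

A canonical surface satisfies $K^2\ge 3p_g+q-7$, by work of Jongmans and Debarre (see \cite{De}). Barja \cite{B} proved that equality forces $q=0$ when $p_g\ge6$, a fact which he reports was also known to Konno. He also proved that a canonical threefold satisfies $K^3\ge 4p_g+6q-32$. Mendes Lopes, Pardini and Pirola \cite{MPP} later sharpened the inequality for irregular surfaces. Their \S4 excludes equality quickly, through a theorem of Xiao, when the Albanese image is a surface, $p_g\ge8$ and $q\ge5$. We know of no second proof of the bound for threefolds.

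Here we give shorter proofs of both of Barja's theorems (Theorems 2.1 and 3.1, numbered as in \cite{B}).

For threefolds the difficult case is that of a fibration over a curve. In \cite{B} it is settled by Ohno's slope theorem \cite{O}. The exceptions to that theorem are then treated in three groups, using relative hyperquadrics and the classification of canonical surfaces with small invariants. We replace all this, Ohno's theorem included, by one count of monomials valid for every type of fibre (Lemma 3.2). No semipositivity theorem is needed.

For surfaces we compute by Riemann--Roch how many conditions a suitable curve imposes on $|2K|$. This replaces Reider's method, the study of the singularities of the canonical image, and the results of Horikawa, Beauville, Xiao and Konno used in \cite{B} to control the irregularity.

We keep the opening moves of \cite{B}: the lower bound for $P_2$, the threefold of minimal degree, and the division into two cases according to $h^2(\OO)$. The arguments of \S1 are Castelnuovo's, as in Reid \cite{R}. What we add there is that one section can be prescribed (Lemma 1.1(c)), and this is what makes the count of monomials work. The use of the Harder--Narasimhan filtration in slope problems goes back to Xiao \cite{X}. For fibred surfaces, Lu and Zuo \cite{LZ} combined it with the second multiplication map (see also \cite{SSZ}). Bounding degrees by weights of monomials is in the spirit of Cornalba and Harris \cite{CH}.

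A {\it fibration} is a morphism with connected fibres onto a smooth curve. We use the following standard facts.

\begin{itemize}
\item[(*)] Canonical singularities are rational, and a desingularization $\sigma:Y\to X$ satisfies $\sigma_*\omega_Y^{\otimes m}=\omega_X^{\otimes m}$ for $m\ge1$. If $M$ is a nef and big Cartier divisor on $X$, then $H^i(K_X+M)=0$ for $i>0$ (Kawamata--Viehweg). See \cite{KM}.
\item[(**)] Let $f:Y\to B$ be a fibration with $Y$ smooth and projective, and let $F$ be a general fibre. The kernel of $H^0(\Omega^1_Y)\to H^0(\Omega^1_F)$ is $f^*H^0(\omega_B)$. By conjugation, the kernel of $H^1(\OO_Y)\to H^1(\OO_F)$ is $f^*H^1(\OO_B)$.
\end{itemize}

\section*{\S 1. A lemma on quadrics}

Let $Y$ be a smooth projective variety of dimension $n\ge2$. Let $V\subseteq H^0(K_Y)$ be a subspace of dimension $p$ which maps $Y$ birationally onto $\Sigma\subseteq\PP^{p-1}$. Put
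$$r=p-n-1,\qquad d=\deg\Sigma,\qquad I=\ker\big(S^2V\to H^0(2K_Y)\big),$$
so that $I$ is the space of quadrics containing $\Sigma$.

Recall that a general linear section of $\Sigma$ of positive dimension is irreducible and spans the linear space cutting it. Moreover, a general $r$-plane $\Lambda$ meets $\Sigma$ in a set $\Gamma$ of $d$ points in general position, that is, any $r+1$ of them span $\Lambda$ (\cite{ACGH}, III.1).

\stat{Lemma 1.1.} {\it
{\rm(a)} $d\ge2r+3$ and $r\ge1$.

{\rm(b)} For a general $r$-plane $\Lambda$, restriction to $\Lambda$ is injective on $I$.

{\rm(c)} Let $x\in V$ be any nonzero element. For general $y_1,\dots,y_{n+1}\in V$, the space $U=\langle x,y_1,\dots,y_{n+1}\rangle$ has dimension $n+2$, and the subspace $U\cdot V$ of $S^2V$ injects into $H^0(2K_Y)$.}

\pf (a) After blowing up, we may assume that the moving part $M$ of the system defined by $V$ is free. The intersection $C$ of $n-1$ general members is a smooth curve, mapped birationally onto a curve of degree $d$ spanning $\PP^{r+1}$. By adjunction $K_C=(K_Y+(n-1)M)|_C\ge 2M|_C$. So $M|_C$ is special, and it is neither trivial, nor canonical, nor a multiple of a $g^1_2$. Clifford's inequality is therefore strict: $d>2(r+1)$. In particular $d>1$, so $r\ge1$.

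(b) Take a general flag of linear spaces $\Lambda=\Lambda_0\subset\dots\subset\Lambda_n=\PP^{p-1}$. If $Q\in I$ vanishes on $\Lambda_{k-1}$, then $Q|_{\Lambda_k}$ is a product of two linear forms. One of them vanishes on $\Sigma\cap\Lambda_k$, hence on $\Lambda_k$. By induction, $Q|_\Lambda=0$ implies $Q=0$.

(c) The conclusion is a condition of maximal rank, hence open in the $y_i$. So one good choice suffices. Take $y_1,\dots,y_n$ general, and let $\Lambda$ be their zero locus. Then $x$ vanishes at no point of $\Gamma$. Choose $r$ points of $\Gamma$, and let $y=y_{n+1}$ cut on $\Lambda$ the hyperplane they span. The forms $x$ and $y$ are independent on $\Lambda$, so $\dim U=n+2$.

Let $Q\in I\cap(U\cdot V)$, and write $Q|_\Lambda=x\ell+y\ell'$ with $\ell,\ell'$ linear. Then $\ell$ vanishes at the $r$ chosen points, so $\ell=\lambda y$ with $\lambda\in\CC$, and $Q|_\Lambda=y(\lambda x+\ell')$. The second factor vanishes at the other $d-r\ge r+1$ points of $\Gamma$, so it is zero. By (b), $Q=0$. \fin

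\stat{Proposition 1.2.} {\it Assume that the canonical map of $Y$ is birational, and take $V=H^0(K_Y)$.

{\rm(a)} $P_2\ge(n+2)p_g-\binom{n+2}{2}$.

{\rm(b)} Suppose that $n=2$, $p_g\ge6$ and $P_2=4p_g-6$. Then $S^2V\to H^0(2K_Y)$ is onto, and $\Sigma$ lies on an irreducible threefold $Z\subset\PP^{r+2}$ of degree $r$.}

\pf (a) The right hand side is $\dim U\cdot V$.

(b) Surjectivity follows from Lemma 1.1(c), and it gives $\dim I=\binom r2$. By Lemma 1.1(b), $\Gamma$ imposes at most $\binom{r+2}2-\binom r2=2r+1$ conditions on the quadrics of $\Lambda$. Castelnuovo's lemma (\cite{ACGH}, III.2) says that a set of at least $2r+3$ points of $\PP^r$ in general position with this property lies on a rational normal curve $R$. Since $d>2r$, every quadric through $\Gamma$ contains $R$. The quadrics through $R$ form a space of dimension $\binom r2$ and cut out $R$. So they are exactly the restrictions of the elements of $I$.

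Thus the base locus of $I$ meets a general linear space of codimension two in an irreducible curve of degree $r$. It therefore has exactly one component of dimension at least two, and this is a threefold of degree $r$ containing $\Sigma$. \fin

\section*{\S 2. Canonical surfaces}

\stat{Theorem 2.1.} {\it Let $S$ be a canonical surface.

{\rm(a)} $K_S^2\ge3p_g+q-7$.

{\rm(b)} If equality holds and $p_g\ge6$, then $q=0$.}

\pf Passing to the minimal resolution, we may assume that $S$ is smooth. Write $K=K_S$ and $V=H^0(K)$. Since $P_2=K^2+\chi(\OO_S)$, part (a) is the inequality $P_2\ge4p_g-6$ of Proposition 1.2.

Assume that equality holds and that $r=p_g-3\ge3$. Then $K^2\ge11$, and Proposition 1.2(b) applies. For an effective divisor $D$, let $\rho(D)$ be the rank of the restriction $H^0(2K)\to H^0(D,2K|_D)$. As $S^2V\to H^0(2K)$ is onto, the image of this restriction is spanned by products of elements of $V|_D$. This will bound $\rho(D)$ from above. On the other hand, if $K\sim M+D$ with $M$ nef and big, then (*) and Riemann--Roch give
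\begin{equation}\label{rho}
\rho(D)=h^0(2K)-h^0(K+M)=K^2-\tfrac12M(K+M)=KD+\tfrac12MD.
\end{equation}

By the theorem of del Pezzo and Bertini \cite{EH}, a nondegenerate threefold of degree $r\ge3$ in $\PP^{r+2}$ is either a cone over the Veronese surface or a rational normal scroll, possibly singular. We apply this to $Z$.

\bigskip\noindent{\sl Case 1.} $Z$ is a cone over the Veronese surface.

Here $p_g=7$ and $K^2=14+q$. The space $V$ has a basis
$$z,\qquad wu_iu_j\quad(0\le i\le j\le2),$$
where $u_0,u_1,u_2\in H^0(M)$ define a net without fixed part and $w\in H^0(K-2M)$. The field $\CC(S)$ is generated over $\CC(u_1/u_0,u_2/u_0)$ by one element. Since $S$ is not ruled, this subfield has transcendence degree two. So $M$ is nef and big.

Let $D$ be the divisor of $wu_0$. Then $V|_D$ is spanned by $z,wu_1^2,wu_1u_2,wu_2^2$. Two of the ten products of these sections coincide, so $\rho(D)\le9$. Since $K-2M$ is effective and $K,M$ are nef, we have $KM\le\frac12K^2$ and $M^2\le\frac12KM\le\frac14K^2$. Now (\ref{rho}) gives $9\ge\frac58K^2$. Hence $K^2\le14$ and $q=0$.

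\bigskip\noindent{\sl Case 2.} $Z$ is a scroll.

Now there are integers $0\le a\le b\le c$ with $a+b+c=r$, a nonconstant $t\in\CC(S)$, and a basis of $V$ of the form
$$x,xt,\dots,xt^a,\qquad y,yt,\dots,yt^b,\qquad z,zt,\dots,zt^c.$$
In particular $\CC(S)=\CC(t,x/z,y/z)$. Let $G$ be the divisor of zeros of $t-\lambda$, for general $\lambda\in\CC$.

\stat{Claim.} $KG\le4$.

\pf[ of the Claim] Let $W\subset V$ be spanned by the above basis with $xt^a,yt^b,zt^c$ left out. Then $(t-\lambda)W$ is a subspace of $V$ of codimension three. Let $D$ and $M$ be the fixed and moving parts of the system it defines. Then $K\sim M+D$, the divisor $M$ is nef, and $D\ge G$. Moreover $\dim V|_D\le3$, so $\rho(D)\le6$.

Suppose that $M^2>0$. By (\ref{rho}) we have $KD+\frac12MD\le6$, and in particular $KD\le6$. The Hodge index theorem gives $D^2\le(KD)^2/K^2\le\frac6{11}KD$, so $MD=KD-D^2\ge\frac5{11}KD$. Hence $\frac{27}{22}KD\le6$, and $KG\le KD\le4$.

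Suppose that $M^2=0$. Then the ratios of elements of $W$ generate a field $L$ of transcendence degree one. If $c=1$, then $a=b=1$ and $\CC(S)=L(t)$. If $c\ge2$ and $b\ge1$, then $\CC(S)=L(x/z)$. Either would make $S$ ruled, so $(a,b,c)=(0,0,r)$. Thus $M\sim(r-1)G$, so $G^2=0$ and $KG$ is even. The canonical section $z(t-\lambda)^r$ vanishes on $rG$. Since $\chi(\OO_S)\ge1$, we get
$$rKG\le K^2=P_2-\chi(\OO_S)\le4r+5<6r.$$
So again $KG\le4$. \fin

Since $\lambda$ is general and $S$ is of general type, every component of $G$ has geometric genus at least two. The canonical map sends it birationally onto a plane curve, which must have degree at least four. By the Claim, $G$ is irreducible, $KG=4$, and the image of $G$ is a plane quartic. Then $G^2$ is even and $0\le G^2\le16/K^2<2$, so $G^2=0$.

Therefore $t:S\to\PP^1$ is a fibration of genus three, and $H^0(K)\to H^0(K_G)$ is onto. Multiplying by the equation of another fibre, we see that the first map in the exact sequence
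$$H^0(K+G)\longrightarrow H^0(K_G)\longrightarrow H^1(K)$$
is onto. So the second map is zero. Its dual is the restriction $H^1(\OO_S)\to H^1(\OO_G)$, which is injective by (**). Hence $q=0$. \fin

\section*{\S 3. Canonical threefolds}

\stat{Theorem 3.1.} {\it Every canonical threefold $T$ satisfies
$$K_T^3\ge4p_g+6q-32.$$}

\pf Put $h=h^2(\OO_T)$. The polynomial $P(m)=\chi(mK_T)$ has third difference $K_T^3$, and $P(1-m)=-P(m)$ by duality. Together with (*), this gives
$$K_T^3=P(2)-3P(1)+3P(0)-P(-1)=2P_2-6(p_g-h+q-1).$$
Setting $\delta=P_2-5p_g+10$ and $e=2q-h$, we can rewrite this as
\begin{equation}\label{K3}
K_T^3=4p_g+6q-14+2\delta-6e.
\end{equation}
Proposition 1.2(a), applied to a desingularization $Y$ of $T$, gives $\delta\ge0$. This proves the theorem if $e\le3$.

Assume from now on that $e\ge4$. We shall show that $\delta\ge5e$.

The decomposable elements of $\bigwedge^2H^0(\Omega_Y^1)$ form a cone of dimension $2q-3>h=h^0(\Omega_Y^2)$. So $Y$ carries two independent holomorphic $1$-forms whose wedge product is zero. By the Castelnuovo--de Franchis theorem (see \cite{C} for arbitrary dimension), such a pair yields a fibration $f:Y\to B$ onto a curve of genus $b\ge2$.

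The Albanese map of a projective variety with rational singularities is a morphism (\cite{K}, Lemma 8.1). As $B$ embeds in its Jacobian, $f$ factors through $T$. Put
$$E=f_*\omega_Y,\qquad E_2=f_*\omega_Y^{\otimes2}.$$
By (*) and the Leray spectral sequence, $H^1(B,E_2)\subseteq H^1(T,2K_T)=0$.

\stat{Lemma 3.2.} $P_2\ge5\chi(E)+10(b-1)$.

\pf By the {\it slopes} of a vector bundle $A$ on $B$ we mean the slopes of its Harder--Narasimhan quotients, each repeated according to the rank. Their sum is $\deg A$. Let $A^{\ge s}$ be the step of the filtration formed by the quotients of slope at least $s$. Every morphism $A\to A'$ sends $A^{\ge s}$ into $A'^{\ge s}$. Tensor products of semistable bundles are semistable, so $A^{\ge s}\otimes A^{\ge s'}\subseteq(A\otimes A)^{\ge s+s'}$ (see \cite{HL}, \S1.3 and Theorem 3.1.4).

Take $A=E^{\ge0}$, with slopes $\mu_1\ge\dots\ge\mu_p\ge0$. It contains all the global sections of $E$. Also $\chi(A)\ge\chi(E)$, because $\deg(E/A)\le0$ and $b\ge1$. Let $F$ be the fibre of $f$ over a general point $\tau$, and let $V\subseteq H^0(K_F)$ be the fibre of $A$ at $\tau$. As $V$ contains the restriction of $H^0(K_Y)$, it maps $F$ birationally. So Lemma 1.1 applies to $(F,V)$, and in particular $p\ge4$.

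Refine the filtration induced on $V$ to a complete flag $V_1\subset\dots\subset V_p$. Then $V_i$ lies in the fibre of $A^{\ge\mu_i}$. Choose $x_i\in V_i\setminus V_{i-1}$ for $i\le p-3$, and apply Lemma 1.1(c) with $x=x_1$. The general elements $y_1,y_2,y_3$ span a complement of $V_{p-3}$, and any such complement has a basis $x_{p-2},x_{p-1},x_p$ with $x_i\in V_i$. Consequently the $N=4p-6$ monomials
$$x_ix_j\qquad\mbox{with at least one index in } J=\{1,\,p-2,\,p-1,\,p\}$$
are independent in $H^0(2K_F)$, and hence in the fibre of $E_2$ at $\tau$.

Give $x_ix_j$ the weight $\mu_i+\mu_j$, and list the $N$ weights as $w_1\ge\dots\ge w_N$. In the product of our monomials, $x_i$ has exponent $p+1$ if $i\in J$ and exponent $4$ otherwise. Therefore
\begin{equation}\label{weights}
\sum_{k=1}^Nw_k=4\deg A+(p-3)(\mu_1+\mu_{p-2}+\mu_{p-1}+\mu_p)\ge5\deg A,
\end{equation}
because $(p-3)\mu_1\ge\mu_1+\dots+\mu_{p-3}$ and all the $\mu_i$ are nonnegative.

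Let $\nu_1\ge\nu_2\ge\cdots$ be the slopes of $E_2$. Multiplication $A\otimes A\to E_2$ puts the first $k$ monomials in the fibre of $E_2^{\ge w_k}$. So this bundle has rank at least $k$, which means that $\nu_k\ge w_k$. The last Harder--Narasimhan quotient of $E_2$ has $H^1=0$, hence $\chi\ge0$, so every $\nu_k$ is at least $b-1$. By Riemann--Roch and (\ref{weights}),
\begin{align*}
P_2=\chi(E_2)=\sum_k\big(\nu_k-(b-1)\big)
&\ge5\deg A-(4p-6)(b-1)\\
&=5\chi(A)+(p+6)(b-1).
\end{align*}
Since $\chi(A)\ge\chi(E)$ and $p\ge4$, the lemma follows. \fin

\stat{Lemma 3.3.} $h^1(E)\le h-b(q-b)$.

\pf Let $\beta_1,\dots,\beta_{q-b}$ span a complement of $f^*H^0(\omega_B)$ in $H^0(\Omega^1_Y)$. By (**) they remain independent on a general fibre $F_\tau$. Suppose that $\sum f^*\alpha_i\wedge\beta_i=0$ with $\alpha_i\in H^0(\omega_B)$, and write locally $\alpha_i=a_i(\tau)\,d\tau$. Then $\sum a_i(\tau)\beta_i|_{F_\tau}=0$, so all the $\alpha_i$ vanish. Conjugating, we find that the cup products $f^*\xi\cup\eta$, with $\xi\in H^1(\OO_B)$ and $\eta\in H^1(\OO_Y)$, span a subspace of $H^2(\OO_Y)$ of dimension at least $b(q-b)$.

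Under Serre duality this subspace is orthogonal to $H^1(B,E)\subseteq H^1(Y,\omega_Y)$. Indeed, for $\gamma\in H^1(B,E)$, the product $\gamma\cup f^*\xi$ comes from $H^2(B,E)=0$. \fin

Since $b\ge2$, Lemma 3.3 gives $h^1(E)\le h-2(q-b)=2b-e$. Hence $\chi(E)\ge p_g-2b+e$, and Lemma 3.2 gives $\delta\ge5e$. By (\ref{K3}),
$$K_T^3\ge4p_g+6q-14+4e\ge4p_g+6q+2,$$
and the theorem is proved. \fin

\noindent{\sc Remark 3.4.} The inequality of Lemma 3.2 is sharp. On the product of a nonhyperelliptic curve $B$ with a smooth quintic surface we have $P_2=30(b-1)$ and $\chi(E)=4(b-1)$.

\end{document}
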